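\documentclass[aps,pre,amsmath,amssymb,onecolumn,notitlepage]{revtex4-2}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\uBE}{u_{\mathrm{BE}}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{When Bosons Outperform Fermions -- Sharp Thresholds for the Thermodynamic Advantage of Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when bosons outperform fermions in a finite-time quantum Otto engine of $N$ particles in a $d$-dimensional harmonic trap. It is shown that the advantage holds for all temperatures and driving protocols if and only if $d=1$ or $N=2$. In all other cases fermions can deliver more power at low temperature, but bosons lead in power, efficiency, and operational range, for every protocol, once the hot bath exceeds a threshold. For large $N$ we find the order of these thresholds in two dimensions and their exact asymptotics in all higher dimensions. In three dimensions the advantage in efficiency begins at $k_BT/\hbar\omega\simeq(\sqrt5/\pi)(6N)^{1/6}$, whereas the advantage in power requires a fixed fraction of the Fermi temperature.
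\end{abstract}

\maketitle

\section{Introduction}

Carnot found that the efficiency of a reversible engine does not depend on its working medium. An engine that runs in finite time has no such universality, and the choice of medium becomes part of its design. This is especially so for quantum engines \cite{scovil,kosloff}, which have been realized with single ions \cite{rossnagel} and with ultracold gases \cite{koch}.

One property of a quantum medium with no classical analog is the symmetry of its wave function. It has been studied as a resource in connection with singular interactions \cite{singular}, anyons \cite{anyons,dunlop}, mixed permutation symmetry \cite{yadin}, strokes that change the statistics \cite{koch,menon}, and thermoelectric transport \cite{karmakar}. See Ref.~\cite{colloquium} for a recent review.

For the harmonic Otto engine, Myers and Deffner \cite{myers} showed that two bosons in one dimension outperform two fermions in efficiency, power, and operational range. In one dimension this ordering holds for any particle number and any nonadiabatic protocol, as follows from the analysis of the Calogero-Sutherland gas by Jaramillo, Beau, and del Campo \cite{jaramillo}. The reason is that the Bose and Fermi energies then differ by a constant \cite{schmidt,zheng}. No such identity holds in higher dimensions. There, endoreversible cycles have been analyzed for two particles in a plane \cite{anyons} and for a Bose gas in the thermodynamic limit \cite{bec}, but their strokes have no quantum friction.

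In this paper we compare bosons, fermions, and independent particles for arbitrary particle number $N$, dimension $d$, and driving protocol. We first identify all $N$ and $d$ for which the bosonic advantage is unconditional. For the remaining cases we prove that it holds above an explicit temperature, and we then locate the sharp thresholds for large $N$. Efficiency and power turn out to cross over at temperatures that scale with different powers of $N$. All results are derived analytically in the canonical ensemble with the discrete trap spectrum.

\section{Preliminaries}

The working medium consists of $N\geq2$ noninteracting, spinless particles in an isotropic trap,
\begin{equation}
H=\sum_{j=1}^N\left(\frac{\mathbf{p}_j^2}{2m}+\frac12m\omega^2(t)\,\mathbf{r}_j^2\right),\qquad \mathbf{r}_j\in\mathbb{R}^d.
\end{equation}
The $k$th single-particle shell has energy $\hbar\omega(k+d/2)$ and contains $g_k=\binom{k+d-1}{d-1}$ states. A thermal state is specified by the reduced temperature $\theta=k_BT/\hbar\omega$, and we abbreviate $x=1/\theta$ and $q=e^{-x}$. If $M$ is the total number of oscillator quanta, the reduced energy, the heat capacity, and the logarithmic slope of the energy are
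\begin{equation}
f(\theta)=\frac{\la H\ra}{\hbar\omega}=\frac{Nd}{2}+\la M\ra,\qquad C=f'(\theta)=x^2\Var M,\qquad \gamma=\frac{\theta C}{f}.
\end{equation}

The labels B, F, and I denote bosons, fermions, and independent particles. For the last we have $f_\rI=(Nd/2)\coth(x/2)$ and $\gamma_\rI=x/\sinh x<1$. At any positive temperature,
\begin{equation}
\label{eq:forder}
f_\rB<f_\rI<f_\rF,
\end{equation}
as is shown in Appendix~\ref{app:finite}. The comparison of bosons with fermions will depend only on the two functions
\begin{equation}
\Delta(\theta)=f_\rF-f_\rB\qquad\text{and}\qquad h(\theta)=\ln(f_\rB/f_\rF).
\end{equation}

For large $N$ we also use the reduced Fermi temperature $\theta_\rF=(d!N)^{1/d}$ and the variable $u=\theta/N^{1/d}$. Bose-Einstein condensation occurs at $\uBE=\zeta(d)^{-1/d}$. The symbol $\simeq$ means that the ratio of the two sides tends to one as $N\to\infty$ at fixed $d$. Unspecified constants depend only on $d$.

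\section{Finite-Time Quantum Otto Cycle}

We use the cycle of Refs.~\cite{abah,myers}. At $A$ the medium is in equilibrium at frequency $\omega_1$ and temperature $T_c$. A unitary stroke raises the frequency to $\omega_2$ (state $B$), and the medium thermalizes at $T_h$ (state $C$). A second unitary stroke restores $\omega_1$ (state $D$), and thermalization at $T_c$ closes the cycle. As in those works, thermalization is complete and the cycle time $\tau_{\mathrm{cyc}}$ is the same for all media. The two equilibrium states have $\theta_c=k_BT_c/\hbar\omega_1$ and $\theta_h=k_BT_h/\hbar\omega_2$.

During a unitary stroke the positions evolve as $\mathbf{r}_j(t)=Y_t\mathbf{r}_j+X_t\mathbf{p}_j/m$. Here $X_t$ and $Y_t$ solve the classical oscillator equation with $X_0=\dot Y_0=0$ and $\dot X_0=Y_0=1$. In a stationary state the kinetic and potential energies are equal, and $\sum_j(\mathbf{r}_j\cdot\mathbf{p}_j+\mathbf{p}_j\cdot\mathbf{r}_j)$ has zero mean. A stroke of duration $\tau$ therefore multiplies $\la H\ra/\omega$ by Husimi's parameter \cite{husimi,jaramillo},
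\begin{equation}
Q^*=\frac{\omega_0^2(\omega_\tau^2X_\tau^2+\dot X_\tau^2)+\omega_\tau^2Y_\tau^2+\dot Y_\tau^2}{2\omega_0\omega_\tau}\geq1,
\end{equation}
for any $N$, $d$, and symmetry. The energies at the four corners are then
\begin{equation}
\begin{aligned}
\la H\ra_A&=\hbar\omega_1f(\theta_c),&\qquad \la H\ra_B&=\hbar\omega_2Q^*_{12}f(\theta_c),\\
\la H\ra_C&=\hbar\omega_2f(\theta_h),& \la H\ra_D&=\hbar\omega_1Q^*_{21}f(\theta_h).
\end{aligned}
\end{equation}

\section{Engine Characterizations}

\subsection{Efficiency and Power}

Let $a=\omega_2-Q^*_{21}\omega_1$, $b=Q^*_{12}\omega_2-\omega_1$, and $R=f(\theta_h)/f(\theta_c)$. Note that $b>0$ and $b\geq a$, with $b=a$ only for frictionless strokes. The power output and the efficiency read
\begin{equation}
\label{eq:Peta}
P=\frac{\hbar\left[af(\theta_h)-bf(\theta_c)\right]}{\tau_{\mathrm{cyc}}},\qquad
\eta=1-\frac{\omega_1}{\omega_2}\left(Q^*_{21}+\frac{Q^*_{12}Q^*_{21}-1}{R-Q^*_{12}}\right).
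\end{equation}
The cycle is an engine exactly when $a>0$ and $R>b/a$. This implies $R>Q^*_{12}$, and it requires $\theta_h>\theta_c$, which we assume until Sec.~\ref{sec:regimes}.

Of two media, the one with the larger $R$ thus runs as an engine whenever the other does. Its efficiency is strictly higher unless both strokes are frictionless, in which case both equal $1-\omega_1/\omega_2$. We call it the \emph{more efficient} medium. For bosons and fermions, Eq.~\eqref{eq:Peta} gives
\begin{align}
R_\rB>R_\rF\quad&\Longleftrightarrow\quad h(\theta_h)>h(\theta_c),\label{eq:crith}\\
P_\rB\geq P_\rF\ \text{for all protocols}\quad&\Longleftrightarrow\quad\Delta(\theta_h)\leq\Delta(\theta_c).\label{eq:critD}
\end{align}
The second criterion holds because $P_\rB-P_\rF\propto b\Delta(\theta_c)-a\Delta(\theta_h)$, and $b/a\to1$ for slow strokes. It implies the first, since $f_\rF/f_\rB=1+\Delta/f_\rB$ and $f_\rB$ increases.

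For $d=1$ the difference $\Delta=N(N-1)/2$ is constant \cite{schmidt,zheng}, so both criteria are met. For $N=2$ the partition functions satisfy $Z_\rB/Z_\rF=(1+t^d)/(1-t^d)$ with $t=\tanh(x/2)$, and hence
\begin{equation}
\Delta=\partial_x\ln\frac{Z_\rB}{Z_\rF}=\frac{d}{t^{d-1}+t^{d-3}+\dots+t^{1-d}}.
\end{equation}
Each pair $t^j+t^{-j}$ grows with temperature, so both criteria are again met.

There are no other such cases. In Appendix~\ref{app:low} we show that for every $N\geq3$ and $d\geq2$ the function $\Delta$ increases at low temperature. Thus, \emph{bosons match or exceed the power of fermions for all temperatures and protocols if and only if $d=1$ or $N=2$.} We also show there that in all the remaining cases, except $N=4$ and $N=8$ in two dimensions, fermions are the more efficient medium at low temperature. Physically, a Fermi sea can absorb its first quantum in many ways, whereas a condensate can only excite its center of mass.

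At higher temperature the advantage returns. In Appendix~\ref{app:finite} we prove that, for all $N\geq2$ and $d\geq2$,
\begin{equation}
\label{eq:Corder}
C_\rB>C_\rI>C_\rF\qquad\text{whenever}\qquad\theta^d\geq16N.
\end{equation}
The corresponding sign of the first virial correction is known in the grand canonical ensemble \cite{grether}. Equation~\eqref{eq:Corder} holds at fixed $N$ and over an explicit range. In this range $f_\rI-f_\rB$ and $f_\rF-f_\rI$ are both positive and decreasing, so the argument leading to Eq.~\eqref{eq:critD} applies to each. Therefore, \emph{for every particle number and every protocol,}
\begin{equation}
\label{eq:main}
P_\rB>P_\rI>P_\rF\quad\text{and}\quad R_\rB>R_\rI>R_\rF\qquad\text{if}\quad\theta_h>\theta_c\geq(16N)^{1/d},\quad d\geq2.
\end{equation}

\subsection{Threshold Temperatures}

To outperform fermions, bosons in fact need no condition on the cold bath. For $d\geq2$, let $\theta_\eta$ be the smallest number such that bosons are more efficient than fermions for all $\theta_h>\theta_\eta$ and all $\theta_c<\theta_h$. Define $\theta_P$ in the same way from the power criterion \eqref{eq:critD}, so that $\theta_\eta\leq\theta_P$. Both are finite for every $N$. Indeed, $\Delta$ is positive and continuous on $[0,\infty)$, and beyond $(16N)^{1/d}$ it decreases to zero by Eqs.~\eqref{eq:Corder} and \eqref{eq:Dbound}. We now give the thresholds for large $N$. The derivations are in Appendixes~\ref{app:large} and \ref{app:thresholds}.

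For $d\geq3$ the efficiency threshold is
\begin{equation}
\label{eq:thetaeta}
\theta_\eta\simeq\theta_*\equiv\left[\frac{\pi^2(d+1)\,\theta_\rF^{\,d-2}}{12\,d!\,\zeta(d+1)}\right]^{1/(d-1)}\propto N^{\frac{d-2}{d(d-1)}}.
\end{equation}
More precisely, for fixed $y_{c}=\theta_{c}/\theta_*$ and $y_h=\theta_h/\theta_*$ and large $N$, bosons are more efficient if $y_h^{d+1}-y_c^{d+1}>y_h^2-y_c^2$. Fermions are more efficient if this inequality is reversed. In three dimensions the boundary is an arc of a circle,
\begin{equation}
\theta_c^2+\theta_h^2=\frac{5}{\pi^2}\,(6N)^{1/3},
\end{equation}
with fermions ahead inside it and bosons outside.

The power threshold lies much higher. With $w(y)=y^{d-1}/(d-1)!$ and $n(y)=1/(e^{y-L}+1)$, define the Fermi integrals $K_j(L)=\int_0^\infty y^j\,w\,n\,dy$. Then, for $d\geq3$,
\begin{equation}
\label{eq:thetaP}
\theta_P\simeq u_PN^{1/d},
\end{equation}
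where $u_P$ is the unique solution in $(0,\uBE)$ of
\begin{equation}
\label{eq:uP}
u^{d+1}\left[K_1(L)-d\,\zeta(d+1)\right]=\frac{d\,(d!)^{1/d}}{d+1},\qquad K_0(L)=u^{-d}.
\end{equation}
For $d=3$ this gives $L\approx0.94$ and $\theta_P\approx0.43\,\theta_\rF$. In two dimensions the exponents in Eqs.~\eqref{eq:thetaeta} and \eqref{eq:thetaP} remain correct: for large $N$, both $\theta_\eta$ and $\theta_P/\sqrt N$ lie between positive constants.

The comparison with independent particles does require a condition on the cold bath. The ratio $f_\rB/f_\rI$ equals one at $\theta=0$ and is smaller elsewhere, so $R_\rI>R_\rB$ as $\theta_c\to0$. This happens already in the model of Ref.~\cite{myers}. There $f_\rB/f_\rI=1-t(1-t)/2$, and bosons are the more efficient medium exactly when $\tanh(1/2\theta_c)+\tanh(1/2\theta_h)<1$. In general, let $\theta_\rI$ be the smallest number such that $R_\rB>R_\rI>R_\rF$ for all $\theta_h>\theta_c>\theta_\rI$. For every $d\geq2$ we find
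\begin{equation}
\label{eq:thetaI}
\theta_\rI\simeq\left[\frac{N}{2d\,\zeta(d+1)}\right]^{1/(d+1)}.
\end{equation}

In three dimensions the advantage of symmetry thus appears in three stages. Bosons become more efficient than fermions at $\theta\sim N^{1/6}$, more efficient than independent particles at $\theta\sim N^{1/4}$, and more powerful than fermions under every protocol at $\theta\sim N^{1/3}$.

\subsection{Efficiency at Maximum Power}

To see how large the advantage can be, we fix $T_h/T_c$ and take $N\to\infty$ with $N^{1/(d+1)}\ll\theta_c\ll N^{1/d}$ and $d\geq2$. By Eqs.~\eqref{eq:condensed} and \eqref{eq:degenerate}, $R\to(\theta_h/\theta_c)^p$ uniformly for $1\leq\theta_h/\theta_c\leq T_h/T_c$. The exponent is $p=d+1$ for bosons, $p=1$ for independent particles, and $p=0$ for fermions. For a sudden switch with $\kappa=\omega_1/\omega_2$ we have $Q^*=(1+\kappa^2)/2\kappa$. At fixed $\omega_1$ and $\tau_{\mathrm{cyc}}$, Eq.~\eqref{eq:Peta} becomes
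\begin{equation}
P\propto\frac{(1-\kappa^2)(\kappa R-1)}{\kappa^2},\qquad\eta=\frac{(1-\kappa^2)(\kappa R-1)}{2\kappa R-1-\kappa^2}.
\end{equation}
For example, at $T_h=4T_c$, $\kappa=1/2$, and $d=3$ the bosonic efficiency tends to $21/59$, while neither of the other media runs as an engine.

For small Carnot efficiency $\eta_C=1-T_c/T_h$, we have $\kappa R-1=p\eta_C-(p+1)(1-\kappa)$ to first order. For $p>0$ the limiting power is then maximal at $1-\kappa=p\eta_C/[2(p+1)]$ to the same order, and the efficiency at maximum power is
\begin{equation}
\eta_{\mathrm{EMP}}=\frac{p}{2(p+2)}\,\eta_C+O(\eta_C^2).
\end{equation}
For $p=1$ this reproduces the value $\eta_C/6$ of Rezek and Kosloff \cite{rezek}. Bosons in three dimensions reach $\eta_C/3$, twice that value, whereas the enhancement found in one dimension is at most about $50\%$ \cite{jaramillo}. In this window only a small fraction of the bosons is excited, so their maximal power is below that of $N$ independent engines.

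\subsection{Operational Parameter Regimes}
\label{sec:regimes}

Since the engine condition is $R>b/a$, for $\theta_h>\theta_\eta$ every protocol that yields a fermionic engine also yields a bosonic one. For $\theta_h>\theta_P$ the bosonic engine is, in addition, at least as good in any trade-off measure that increases with both efficiency and power, such as the product $\eta P$.

Refrigeration requires $\theta_c>\theta_h$. The heat drawn from the cold bath is $\hbar\omega_1[f(\theta_c)-Q^*_{21}f(\theta_h)]$, which is positive when $R<1/Q^*_{21}$. The coefficient of performance, $\omega_1(1-Q^*_{21}R)/(b-aR)$, is nonincreasing in $R$ because $a\leq Q^*_{21}b$. Bosons therefore have the wider range, and at least the same coefficient, when $h(\theta_c)>h(\theta_h)$. They extract at least as much heat for all protocols when $\Delta(\theta_c)\leq\Delta(\theta_h)$. These are the criteria \eqref{eq:crith} and \eqref{eq:critD} with $\theta_c$ and $\theta_h$ exchanged, so the same thresholds govern the refrigerator.

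\section{Concluding Remarks}

We have shown that the bosonic advantage in the harmonic Otto engine is unconditional only in one dimension or for two particles. In all other cases it is restored above a threshold temperature, for every protocol and any cold bath. For large $N$ the efficiency threshold is a vanishing fraction of the Fermi temperature, so bosons are the more efficient medium over nearly all of the quantum degenerate regime.

Our analysis assumes an isotropic trap, no interactions, and complete thermalization. In two dimensions we have determined only the orders of $\theta_\eta$ and $\theta_P$, and we have not decided whether four or eight bosons remain more efficient than fermions at all temperatures. Equation~\eqref{eq:Peta} also holds for scale-invariant interacting gases \cite{jaramillo}, for which the corresponding thresholds are left to future work.

\appendix

\section{Low-Temperature Behavior}
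\label{app:low}

In this appendix $N\geq3$ and $d\geq2$. Let the fermionic ground states have $M_0$ quanta, and let their highest occupied shell $s\geq1$ hold $r$ particles. We write $g=g_s$ and $g_\pm=g_{s\pm1}$. A configuration with $N_k$ particles in shell $k$ has
\begin{equation}
\label{eq:exc}
M-M_0=\sum_{k>s}(k-s)N_k+\sum_{k<s}(s-k)(g_k-N_k).
\end{equation}
A first excited state thus has either one particle in shell $s+1$ or one hole in shell $s-1$. The number of such states per ground state is
\begin{equation}
\label{eq:A}
A=\frac{g_+r}{g-r+1}+\frac{g_-(g-r)}{r+1}.
\end{equation}
For bosons the same ratio is $d$. Hence $C_\rF=x^2q\,[A+O(q)]$ and $C_\rB=x^2q\,[d+O(q)]$. At low temperature $\Delta$ therefore increases if $A>d$. Likewise $h$ decreases if $A>A_0\equiv d+2M_0/N$, and increases if $A<A_0$. Note that $d<A_0<d+2s$.

We have $A+g_++g_-=(g+1)[g_+/(g-r+1)+g_-/(r+1)]$, so the Cauchy-Schwarz inequality gives
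\begin{equation}
\label{eq:CS}
A\geq\frac{2(g+1)\sqrt{g_+g_-}-g_+-g_-}{g+2}.
\end{equation}
Since $A$ increases with $g_+$, we may replace $g_+$ here by any smaller positive number. There are four cases.

(i) If $s=1$, then $r\geq2$ and $g=d$. Equation~\eqref{eq:A} gives $A\geq d(d+1)/(d-1)>d+2$.

(ii) If $s=2$ and $d\geq3$, then $g_-=d$, $g\geq6$, and $g_+\geq3d$. Equation~\eqref{eq:CS} gives $A>5d/2>d+4$.

(iii) If $s\geq3$ and $d\geq3$, then $g\geq10$ and $g_+\geq g_-$, so $A\geq5g_-/3$. This exceeds $d+2s$ at $d=s=3$, and it grows faster than $d+2s$ in each variable.

(iv) If $s\geq2$ and $d=2$, then $g=s+1$, $g_\pm=g\pm1$, and $M_0/N\leq2s/3$. Using $\sqrt{g^2-1}\geq g-1/(g+1)$ we obtain $A\geq2s(s+2)/(s+3)$, which exceeds $2+4s/3$ for $s\geq5$. The shells $s=2,3,4$ correspond to $4\leq N\leq15$, where Eq.~\eqref{eq:A} gives
\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccccccc}
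N&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
A&\frac{10}{3}&\frac{14}{3}&12&\frac{23}{4}&\frac{16}{3}&\frac{33}{4}&20&\frac{46}{5}&7&8&\frac{64}{5}&30\\
A_0&4&\frac{22}{5}&\frac{14}{3}&\frac{36}{7}&\frac{11}{2}&\frac{52}{9}&6&\frac{70}{11}&\frac{20}{3}&\frac{90}{13}&\frac{50}{7}&\frac{22}{3}
\end{array}
\end{equation}
Thus $A>d$ always, and $A>A_0$ except for $d=2$ and $N=4,8$, where $A<A_0$.

\section{Heat Capacities at Finite Particle Number}
\label{app:finite}

Here we prove Eqs.~\eqref{eq:forder} and \eqref{eq:Corder}. We measure single-particle energies $\epsilon_l$ in units of $\hbar\omega$ from the lowest level, and set
\begin{equation}
z_\ell=(1-q^\ell)^{-d},\qquad z=z_1,\qquad\bar n=\frac{q}{1-q},\qquad\rho=\frac Nz.
\end{equation}
For $d\geq2$ the hypothesis $\theta^d\geq16N$ implies $\rho\leq1/16$, $x<1$, and $q\geq1/d$.

\subsection{Bosons}

The partition function has the standard expansion in permutation cycles \cite{chase},
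\begin{equation}
Z_N=\sum_{\nu}\prod_\ell\frac{(z_\ell/\ell)^{\nu_\ell}}{\nu_\ell!},\qquad\sum_\ell\ell\nu_\ell=N.
\end{equation}
Its terms define a probability distribution for the cycle counts $\nu$, whose expectation we denote by $\Ex$. Let $r_\ell=Z_{N-\ell}/Z_N$, with $r_\ell=0$ for $\ell>N$. Then $\Ex\nu_\ell=z_\ell r_\ell/\ell$, and $NZ_N=\sum_\ell z_\ell Z_{N-\ell}$. Keeping only the first term of this sum, or using $z_\ell\leq z_{\ell-1}$ in all the others, yields
\begin{equation}
\label{eq:ratio}
\frac{N}{z+N-1}\leq\frac{Z_{N-1}}{Z_N}\leq\frac Nz.
\end{equation}
Moreover $Z_{N-1}\leq Z_N$, since a particle can be added to the lowest level, so $r_\ell$ is nonincreasing. Differentiating $\ln Z_N$ gives
\begin{equation}
\label{eq:cyclevar}
\la M\ra=\Ex\,\Gamma,\qquad\Var M=\Var\Gamma+\sum_\ell\sigma_\ell\,\Ex\nu_\ell,\qquad\Gamma=\sum_\ell m_\ell\nu_\ell,
\end{equation}
where $m_\ell=d\ell/(e^{\ell x}-1)$ and $\sigma_\ell=d\ell^2/[4\sinh^2(\ell x/2)]$. Independent particles correspond to $\nu_1=N$. As $m_\ell<\ell m_1$ for $\ell\geq2$, we have
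\begin{equation}
\label{eq:IB}
0<f_\rI-f_\rB\leq m_1(N-zr_1)\leq d\theta N\rho.
\end{equation}

The main step is a lower bound on $\Var\Gamma$. Let $\nu'$ be obtained from $\nu$ by merging two 1-cycles into a 2-cycle. Put $\alpha=z_2/2z^2$ and $U=\nu_2-\alpha\nu_1(\nu_1-1)$. Comparing the weights of $\nu$ and $\nu'$ shows that, for any function $\Phi$,
\begin{equation}
\Ex[U\Phi]=\Ex\left\{\alpha\nu_1(\nu_1-1)\left[\Phi(\nu')-\Phi(\nu)\right]\right\}.
\end{equation}
Taking $\Phi=1$ gives $\Ex U=0$. For $\Phi=\Gamma$ the increment is $m_2-2m_1=-d/\sinh x$. For $\Phi=U$ it is $1+2\alpha+4\alpha(\nu_1-2)$, and $\Ex[\nu_1(\nu_1-1)(\nu_1-2)]=z^3r_3$. The Cauchy-Schwarz inequality now yields
\begin{equation}
\label{eq:varbound}
\Var\Gamma\geq\frac{(\Ex[U\Gamma])^2}{\Ex[U^2]}=\frac{d^2\,\Ex\nu_2}{\Lambda\sinh^2x},\qquad\Lambda=1+\frac{z_2}{z^2}+\frac{2z_2r_3}{zr_2}.
\end{equation}

By Eq.~\eqref{eq:ratio}, $r_{\ell+1}\leq r_\ell(N-\ell)/z$ for $\ell\leq N$. For $\rho<1$ it follows that $\Lambda\leq1+2\rho$ and $\sum_{\ell\geq3}\ell\,\Ex\nu_\ell\leq2\rho\,\Ex\nu_2/(1-\rho)$. We also have $2\sigma_1-\sigma_2=d\cosh x/\sinh^2x$ and $2\sigma_1=d(1+\cosh x)/\sinh^2x$. Subtracting $N\sigma_1$ from Eq.~\eqref{eq:cyclevar} and dropping the positive terms $\sigma_\ell$ with $\ell\geq3$, we find
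\begin{equation}
C_\rB-C_\rI\geq\frac{d\,x^2\,\Ex\nu_2}{\sinh^2x}\left[\frac{d}{1+2\rho}-\cosh x-\frac{\rho\,(1+\cosh x)}{1-\rho}\right].
\end{equation}
Under our hypothesis the bracket is at least $16/9-\cosh1-(1+\cosh1)/15>0$.

\subsection{Fermions}

Let $n_k$ be the mean occupation of a state in shell $k$. Choose states $i$ and $j$ in shells $k$ and $k+1$, and let $p_k$ be the probability that both are occupied. Moving a particle from $i$ to $j$ multiplies the weight of a configuration by $q$. This gives the known relation $n_{k+1}-p_k=q(n_k-p_k)$ \cite{giraud}. We multiply it by $c_k=(k+1)g_{k+1}=(k+d)g_k$ and sum over $k$ to obtain
\begin{equation}
\label{eq:exchange}
f_\rF-f_\rI=\la M\ra-Nd\bar n=\sum_kc_kp_k>0.
\end{equation}
The same relation gives $qn_k\leq n_{k+1}\leq n_k$, so $N\geq zn_0$ and every $n_k\leq\rho$.

The fermionic partition functions are the elementary symmetric functions $e_n$ of the weights $\lambda_l=q^{\epsilon_l}$. The covariance of two occupations is a positive multiple of $e_Ne_{N-2}-e_{N-1}^2$, evaluated without those two states. It is nonpositive by Newton's inequality. Hence the occupation $n_{j|i}$ of $j$, given that $i$ is occupied, is also at most $\rho$.

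Differentiating Eq.~\eqref{eq:exchange} gives
\begin{equation}
\label{eq:CFI}
C_\rF-C_\rI=x^2\sum_kc_kp_k\,\delta_k,
\end{equation}
where $\delta_k$ is the change in $\la M\ra$ on conditioning $i$ and $j$ to be occupied. Let $M_n^{(i)}$ and $M_n^{(ij)}$ be the mean energies of $n$ fermions with the indicated states removed. Conditioning in two steps,
\begin{equation}
\label{eq:delta}
\delta_k=(1-n_k)\left[k-M^{(i)}_N+M^{(i)}_{N-1}\right]+(1-n_{j|i})\left[k+1-M^{(ij)}_{N-1}+M^{(ij)}_{N-2}\right].
\end{equation}

For any set of levels, $M_n-M_{n-1}\geq M_1$. To see this, write $M_n-M_{n-1}=\sum_l\epsilon_l\lambda_l\phi_l$ with $\phi_l=\partial\ln(e_n/e_{n-1})/\partial\lambda_l$. Homogeneity gives $\sum_l\lambda_l\phi_l=1$. By the theorem of Marcus and Lopes \cite{marcus}, $e_n/e_{n-1}$ is concave for positive arguments. Since it is also symmetric, $\phi_l$ is nondecreasing in $\epsilon_l$, and the claim follows from Chebyshev's sum inequality. Infinite spectra are obtained as limits of finite ones.

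Because $kq^k\leq\bar n$, removing at most two states leaves $M_1\geq(d-2/z)\bar n\geq(d-\rho)\bar n$. Equation~\eqref{eq:delta} then gives
\begin{equation}
\delta_k\leq2k+1-2(1-\rho)(d-\rho)\bar n.
\end{equation}
Next, $p_k$ equals $q^{2k+1}e_{N-2}/e_N$ times the probability that $i$ and $j$ are both empty in the system of $N-2$ fermions. This probability lies in $[1-2\rho,1]$. With respect to the weights $c_kq^{2k}$, the mean of $2k+1$ is $1+2(d+1)q^2/(1-q^2)$, which is at most $(d+1)\bar n$ for $q\geq1/d$. Inserting these bounds into Eq.~\eqref{eq:CFI},
\begin{equation}
\frac{C_\rF-C_\rI}{x^2\bar n\sum_kc_kp_k}\leq\frac{d+1}{1-2\rho}-2(1-\rho)(d-\rho)\leq\frac87(d+1)-\frac{15}{8}\left(d-\frac1{16}\right)<0
\end{equation}
for all $d\geq2$. This completes the proof of Eq.~\eqref{eq:Corder}.

Finally, using $p_k\leq\rho n_k$ in Eq.~\eqref{eq:exchange} gives $f_\rF-f_\rI\leq\rho Nd(1+\bar n)/(1-\rho)$. Together with Eq.~\eqref{eq:IB} this shows that
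\begin{equation}
\label{eq:Dbound}
\Delta=O(N^2\theta^{1-d})\qquad\text{for}\quad\theta^d\geq16N.
\end{equation}

\section{Large Particle Numbers}
\label{app:large}

In this appendix we fix $d\geq2$ and consider any sequence with $N\to\infty$, $\theta\geq1/3$, and $u\to u_0<\infty$. Estimates that hold along all such sequences are uniform on the corresponding ranges. The limiting formulas for the condensed Bose gas and for the Fermi gas are familiar from the grand canonical ensemble \cite{grether,butts}. We need them at fixed $N$.

\subsection{Condensed bosons}

Let $u_0<\uBE$. As in Ref.~\cite{politzer}, we regard the lowest level as a particle reservoir. The occupations of the excited states are exactly independent geometric variables, conditioned on their sum being at most $N$. Without the condition, this sum has mean $\sum_\ell(z_\ell-1)=[\zeta(d)u_0^d+o(1)]N$ and variance $O(\theta N)$. The condition thus has probability tending to one.

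The unconditioned cumulants of $M$ are $(-\partial_x)^j\sum_\ell(z_\ell-1)/\ell$. They are of exact order $\theta^{d+j}$, and for $\theta\to\infty$ they are asymptotic to $d(d+1)\cdots(d+j-1)\,\zeta(d+1)\,\theta^{d+j}$. In particular the standardized fourth moment of $M$ is bounded. By the Cauchy-Schwarz inequality, conditioning then changes the mean and the variance only by factors $1+o(1)$. For $\theta\to\infty$ we conclude that
\begin{equation}
\label{eq:condensed}
f_\rB-\frac{Nd}{2}\simeq d\,\zeta(d+1)\,\theta^{d+1},\qquad C_\rB\simeq J_\rB\theta^d,\qquad J_\rB=d(d+1)\zeta(d+1).
\end{equation}

\subsection{Bosons near and above the transition}

Let $u_0>0$. Equation~\eqref{eq:ratio} shows that $\Ex\nu_2$ is of order $N$. Since $\Lambda\leq4$, Eq.~\eqref{eq:varbound} gives $\Var\Gamma\geq cN\theta^2$ for some $c>0$. Using $\sigma_\ell\geq\theta m_\ell$ in Eq.~\eqref{eq:cyclevar}, we find for large $N$
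\begin{equation}
\label{eq:gammaB}
\gamma_\rB=\frac{\Var M}{\theta f_\rB}\geq1+\frac{cN\theta-Nd/2}{f_\rB}>1.
\end{equation}

For $d\geq3$ and $u_0\geq\uBE$ we also need
\begin{equation}
\label{eq:CBabove}
\liminf C_\rB/N\geq d.
\end{equation}
Pass to a subsequence on which each $r_\ell\to s_\ell$ and $N^{-1}\sum_\ell r_\ell\to\varphi$. Since $z_\ell-1=O(\theta^d\ell^{-d})$, the sum rule $N=\sum_\ell z_\ell r_\ell$ becomes $1=u_0^d\sum_\ell s_\ell\ell^{-d}+\varphi$. The sequence $Z_N$ is a convolution of geometric sequences, and hence log-concave. This implies $r_{j\ell}\leq r_\ell^j$ and $\sum_jr_j\leq\ell/(1-r_\ell)$. If $\varphi$ were positive, every $s_\ell$ would thus equal one, and the sum rule would contradict $u_0^d\zeta(d)\geq1$. So $\varphi=0$.

Equations~\eqref{eq:cyclevar} and \eqref{eq:varbound}, with Fatou's lemma and the sum rule, now give
\begin{equation}
\liminf\frac{C_\rB}{N}\geq d+\frac{d\,u_0^d}{2^{d+1}}\left[\frac{d\,s_2}{1+2^{1-d}}-\sum_{\ell\geq2}(\ell-1)\left(\frac2\ell\right)^{d+1}s_\ell\right].
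\end{equation}
The bracket is nonnegative, because $s_\ell\leq s_2$, $d/(1+2^{1-d})>2$, and
\begin{equation}
\label{eq:zeta}
\sum_{\ell\geq2}(\ell-1)(2/\ell)^{d+1}=2^{d+1}\left[\zeta(d)-\zeta(d+1)\right]\leq16\left[\zeta(3)-\zeta(4)\right]<2.
\end{equation}

\subsection{Fermions}

Choose $\mu$ such that the numbers $\pi_l=1/(e^{x(\epsilon_l-\mu)}+1)$ sum to $N$, and put $v_l=\pi_l(1-\pi_l)$ and $V=\sum_lv_l$. The occupations $\hat n_l$ are independent Bernoulli variables of means $\pi_l$, conditioned on their sum being $N$. If $V\to\infty$, then uniformly in $i\neq j$,
\begin{equation}
\label{eq:hajek}
\la\hat n_i\ra\simeq\pi_i,\qquad1-\la\hat n_i\ra\simeq1-\pi_i,\qquad\Cov(\hat n_i,\hat n_j)\simeq-\frac{v_iv_j}{V}.
\end{equation}

These relations are due to H\'ajek \cite{hajek}. We recall the argument, since our set of states is infinite. Let $S$ be the unconditioned sum with at most two states omitted, and let $\mathcal{P}_r$ be the probability that $S=N-r$. The variable $(S-N)/\sqrt V$ is asymptotically standard normal. The modulus of the characteristic function of $S$ at $\chi$ is at most $e^{-(V-1/2)(1-\cos\chi)}$. Fourier inversion and dominated convergence give, for bounded $r$,
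\begin{equation}
\mathcal{P}_r\simeq(2\pi V)^{-1/2},\qquad \mathcal{P}_r-\mathcal{P}_{r+1}=o(V^{-1}),\qquad \mathcal{P}_0-2\mathcal{P}_1+\mathcal{P}_2\simeq-(2\pi V^3)^{-1/2}.
\end{equation}
The first estimate yields the occupations. The three together give $\mathcal{P}_0\mathcal{P}_2-\mathcal{P}_1^2\simeq-1/(2\pi V^2)$. The covariance is $v_iv_j$ times this quantity, divided by the squared probability that the full sum equals $N$, which proves Eq.~\eqref{eq:hajek}.

At fixed particle number, $\Var M=-\frac12\sum_{i\neq j}\Cov(\hat n_i,\hat n_j)(\epsilon_i-\epsilon_j)^2$. Therefore
\begin{equation}
\label{eq:varF}
\Var M\simeq\min_{\epsilon}\sum_lv_l(\epsilon_l-\epsilon)^2.
\end{equation}

Suppose first that $u_0=0$. Counting states gives $\mu\simeq\theta_\rF$ and $f_\rF(0)\simeq dN\theta_\rF/(d+1)$. With $G=dN/\theta_\rF$, the ratio $g_k/G$ tends to one for $|k-\mu|=O(\theta)$, and it is $O[(1+|k-\mu|/\theta)^{d-1}]$ everywhere. Thus $V$ is of order $G\theta$ and diverges. For any $\mu$ we have
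\begin{equation}
M-M_0\leq\sum_{\epsilon_l>\mu}(\epsilon_l-\mu)\,\hat n_l+\sum_{\epsilon_l<\mu}(\mu-\epsilon_l)(1-\hat n_l),
\end{equation}
so Eq.~\eqref{eq:hajek} gives $f_\rF(\theta)-f_\rF(0)=O(G\theta^2)$. If $\theta\to\infty$, Eq.~\eqref{eq:varF} becomes a Riemann sum for $\int_{-\infty}^{\infty}y^2e^y(e^y+1)^{-2}dy=\pi^2/3$. After an integration over temperature we obtain
\begin{equation}
\label{eq:degenerate}
C_\rF\simeq\frac{\pi^2}{3}G\theta,\qquad f_\rF(\theta)-f_\rF(0)\simeq\frac{\pi^2}{6}G\theta^2.
\end{equation}

Suppose now that $u_0>0$. Then $V$ is of order $N$, and $\mu/\theta\to L$ with $K_0(L)=u_0^{-d}$. Write $v=n(1-n)=-n'$ and $\bar y=\int ywv/\int wv$, with integrals taken over $y>0$. Riemann sums and an integration by parts give
\begin{equation}
\label{eq:J}
f_\rF\simeq K_1\theta^{d+1},\qquad C_\rF\simeq J\theta^d,\qquad J=\min_{y_0}\int wv\,(y-y_0)^2=(d+1)K_1-dK_0\bar y.
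\end{equation}
We need three properties of $J$.

(a) Shifting $y$ by $L$ in the minimum, and noting that $w$ increases, shows that $J$ increases strictly with $L$ and diverges as $L\to\infty$. It thus decreases strictly with $u_0$ and diverges as $u_0\to0$.

(b) Since $v/n$ increases with $y$, we have $\bar y>K_1/K_0$. Hence $J<K_1$, that is, $\lim\gamma_\rF<1$.

(c) If $d\geq3$ and $u_0\geq\uBE$, then $J<dK_0$, that is, $\lim C_\rF/N<d$. To prove this, use $n=v+n^2$ and $\int ywv=dK_0$ to obtain
\begin{equation}
\label{eq:Kid}
K_1=dK_0+\int ywn^2,\qquad J-dK_0=\int wn^2\left[(d+1)y-d\bar y\right].
\end{equation}
In particular $\bar y>d$. At $e^L=2$, Jensen's inequality for the density $we^{-y}$ gives $K_0\geq2/(1+2^{1-d})>\zeta(d)$. Our assumption therefore implies $e^L<2$, and so $yn<2/e<3/4$. Integrating $\int yw\,(n^2)'$ by parts,
\begin{equation}
\int ywn^2=\frac d2\int wn^2+\int ywn^3<\left(\frac d2+\frac34\right)\int wn^2\leq\frac{d^2}{d+1}\int wn^2.
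\end{equation}
With $\bar y>d$, this makes the last integral in Eq.~\eqref{eq:Kid} negative.

\section{Derivation of the Thresholds}
\label{app:thresholds}

For $u^d\geq16$, Eqs.~\eqref{eq:forder} and \eqref{eq:Corder} give $\gamma_\rB>\gamma_\rI>\gamma_\rF$ and $\Delta'<0$. Only bounded $u$ remains to be considered, and there Appendix~\ref{app:large} applies.

\subsection{Efficiency}

If $u_0>0$, Eq.~\eqref{eq:gammaB} and property (b) give $\gamma_\rB>\gamma_\rI>\gamma_\rF$ for large $N$, since $\gamma_\rI$ tends to one from below. If $u_0=0$ and $\theta\to\infty$, put $\xi=2\zeta(d+1)\theta^{d+1}/N$. Equations~\eqref{eq:condensed} and \eqref{eq:degenerate} then give
\begin{equation}
\label{eq:gammas}
\gamma_\rB\simeq\frac{(d+1)\,\xi}{1+\xi},\qquad\gamma_\rF\simeq\frac{\pi^2(d+1)\,\theta^2}{3\theta_\rF^2}=2\xi\left(\frac{\theta_*}{\theta}\right)^{d-1}\to0.
\end{equation}
Thus $\gamma_\rB$ crosses $\gamma_\rI$ at $\xi\simeq1/d$, and the full ordering holds at all higher temperatures. Since $\ln R=\int_{\theta_c}^{\theta_h}\gamma\,d\theta/\theta$, this proves Eq.~\eqref{eq:thetaI}.

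Equation~\eqref{eq:gammas} also shows that $\gamma_\rF/\gamma_\rB\to0$ if $u_0=0$ and $\theta/\theta_*\to\infty$. There is consequently a constant $y_1>1$ such that, for all large $N$,
\begin{equation}
\label{eq:hmono}
h'(\theta)=(\gamma_\rB-\gamma_\rF)/\theta>0\qquad\text{for all }\theta\geq y_1\theta_*.
\end{equation}

For $d\geq3$ we have $\theta_*\to\infty$ and $\xi_*\equiv\xi(\theta_*)\to0$. Equations~\eqref{eq:condensed} and \eqref{eq:degenerate} yield
\begin{equation}
h(y\theta_*)-h(0)=\xi_*\left[y^{d+1}-y^2+o(1)\right].
\end{equation}
This is uniform for bounded $y\geq0$, because both energies are monotonic in temperature. It gives the criterion stated after Eq.~\eqref{eq:thetaeta}. By Eq.~\eqref{eq:gammas}, $h'>0$ also holds for $1\leq y\leq y_1$, and hence for all $y\geq1$. For fixed $y>1$ and large $N$, the value $h(y\theta_*)$ therefore exceeds all earlier values, and $h$ keeps increasing beyond it. For fixed $0<y<1$ it lies below $h(0)$. This proves Eq.~\eqref{eq:thetaeta}.

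For $d=2$ the scale $\theta_*$ is a constant. On $[0,y_1\theta_*]$ the quantity $N[h(\theta)-h(0)]\leq\la M\ra_\rB$ is bounded above. At any fixed $\theta\geq1/3$ it is at least $c\,\theta^3-c'\theta^2$ for large $N$, with positive constants $c$ and $c'$. Together with Eq.~\eqref{eq:hmono}, this bounds $\theta_\eta$ from above.

For the lower bound take $\theta=1/3$. In the Fermi distribution, the odds of a particle in shell $s+1$ and of a hole in shell $s-1$ have product $q^2$. The two probabilities then sum to at least $2q/(1+q)$. Since $g_{s\pm1}\simeq\theta_\rF$ and $f_\rF(0)\simeq2N\theta_\rF/3$, Eqs.~\eqref{eq:exc} and \eqref{eq:hajek} give
\begin{equation}
\limsup N\left[h(\theta)-h(0)\right]\leq\sum_{k\geq1}\frac{k(k+1)q^k}{1-q^k}-\frac{3q}{1+q}\leq\frac{2q}{(1-q)^4}-\frac{3q}{1+q}.
\end{equation}
The right side is negative at $q=e^{-3}$, so $\theta_\eta\geq1/3$ for large $N$.

\subsection{Power}

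On compact subsets of $[0,\uBE)$, the ratio $\Delta/N^{1+1/d}$ converges uniformly to
\begin{equation}
D(u)=u^{d+1}\left[K_1-d\,\zeta(d+1)\right],\qquad D(0)=\frac{d\,(d!)^{1/d}}{d+1},\qquad D'(u)=u^d(J-J_\rB).
\end{equation}
Let $d\geq3$. By property (c), $J<d\,\zeta(d)<J_\rB$ at $\uBE$. By property (a), $D$ therefore rises to a single maximum at some $u_1<\uBE$ and then falls. Equations~\eqref{eq:Kid} and \eqref{eq:zeta}, with $yn<3/4$, give
\begin{equation}
D(\uBE)<\frac34+d\left[\zeta(d)-\zeta(d+1)\right]<\frac98<\frac34\,6^{1/3}\leq D(0).
\end{equation}
Hence the equation $D(u)=D(0)$, which is Eq.~\eqref{eq:uP}, has exactly one root $u_P$ in $(0,\uBE)$, and $u_P>u_1$.

For large $N$ we have $\Delta'<0$ at all $u\geq u_P$. Along sequences with $u_0<\uBE$ this follows from $J<J_\rB$, and along the others from Eq.~\eqref{eq:CBabove} and property (c). At any fixed $u>u_P$, the value of $\Delta$ thus lies below all earlier values, and $\Delta$ keeps decreasing beyond it. At fixed $0<u<u_P$ it exceeds $\Delta(0)$. This proves Eq.~\eqref{eq:thetaP}.

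For $d=2$, property (a) shows that $D$ increases near zero, so $\theta_P/\sqrt N$ is bounded below. By Eq.~\eqref{eq:Kid}, $(f_\rF-f_\rI)/N^{3/2}$ converges uniformly on $0\leq u\leq4$ to a positive continuous function. On that interval $\Delta$ is therefore at least a constant times $N^{3/2}$. For $u\geq4$ it decreases, and it is $O(N^{3/2}/u)$ by Eq.~\eqref{eq:Dbound}. Hence $\theta_P/\sqrt N$ is also bounded above.

\end{document}
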